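\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,cases}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\vep}{\varepsilon}

\title[Sharp conditions for singular Dirichlet problems]{Sharp conditions for singular Dirichlet problems of fully nonlinear parabolic equations in one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $u_t=f(g(u_x)u_{xx})$ on a bounded interval with boundary value $+\infty$. Here $f$ is any increasing homeomorphism of $\R$ fixing $0$, and $g$ is any positive continuous function. For initial functions which at each end either stay bounded or tend to $+\infty$, at any rate, two integral conditions decide exactly when a solution exists. The solution is unique if the initial function is monotone near the ends up to an error tending to zero. In general, two solutions differ by at most the limiting defect of monotonicity, and this bound is optimal. Uniqueness can fail even for polynomially growing data that diverge at both ends. These results extend theorems of Kagaya for power-like coefficients and data.
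\end{abstract}

\subjclass[2020]{35A01, 35A02, 35K61, 35D40}
\keywords{fully nonlinear parabolic equations, large solutions, viscosity solutions, Keller--Osserman condition, non-uniqueness}

\maketitle

\section{Introduction}

Let $b>0$, $I:=(-b,b)$ and $u_0\in C(I)$. We consider the problem
\begin{numcases}{}
u_t=f(g(u_x)u_{xx}) & in $I\times(0,\infty)$, \label{eq}\\
u=\infty & on $\{\pm b\}\times(0,\infty)$, \label{bc}\\
u(\cdot,0)=u_0 & in $I$. \label{ic}
\end{numcases}
Our only standing assumptions are the following.
\begin{itemize}
\item[(A1)] $f:\R\to\R$ is a continuous increasing bijection and $f(0)=0$.
\item[(A2)] $g:\R\to(0,\infty)$ is continuous.
\end{itemize}
There are two model cases, both with $f(s)=|s|^{\beta-1}s$ and $\beta>0$. The choice
\begin{equation}\label{curv}
g(p)=(1+p^2)^{\frac{1-3\beta}{2\beta}}
\end{equation}
gives the flow of a graph with two vertical asymptotes by the $\beta$-th power of its curvature. It was studied for smooth strictly convex data in \cite{CCD}. The choice
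\begin{equation}\label{qlap}
g(p)=(q-1)|p|^{q-2}+\vep,\qquad q\ge2,\quad\vep>0,
\end{equation}
gives a fully nonlinear equation of $q$-Laplace type.

The closest earlier work is that of Kagaya \cite{Ka}, which builds on the study of the singular Neumann problem by Kagaya and Liu \cite{KL}. It uses the power laws
\begin{itemize}
\item[(P1)] $|p|^\alpha g(p)$ has finite positive limits as $p\to\pm\infty$, for some $\alpha\in\R$;
\item[(P2)] $|s|^{-\beta}|f(s)|$ has finite positive limits as $s\to\pm\infty$, for some $\beta>0$;
\end{itemize}
and three classes of initial functions:
\begin{itemize}
\item[(B1)] $u_0\in C([-b,b])$;
\item[(B2)] $u_0(x)\to\infty$ and $u_0(x)=O((b-|x|)^{-\gamma})$ as $x\to\pm b$, for some $\gamma>0$;
\item[(B3)] $u_0(x)-a_\pm(b\mp x)^{-\gamma_\pm}$ has a finite limit as $x\to\pm b$, for some $a_\pm>0$ and $\gamma_\pm\ge0$, the power being replaced by $-\log(b\mp x)$ if $\gamma_\pm=0$.
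\end{itemize}
Under (P1), the statements of \cite[Theorems 1.1--1.3]{Ka} are as follows.
\begin{itemize}
\item[(I)] A solution exists under (B2) if $\alpha>2$, and under (B1) or (B2) if $1<\alpha\le2$.
\item[(II)] Let $\alpha\le1$ and assume (P2). If $\beta(1-\alpha)<1$, a solution exists under (B1) or (B2). Otherwise there is none for data bounded below.
\item[(III)] The solution is continuous and unique if $\alpha>1$ and (B3) holds with $\gamma_\pm\ge\frac{2-\alpha}{\alpha-1}$.
\end{itemize}
This leaves open continuity and uniqueness for all bounded data, for general data in (B2), and for all data when $\alpha\le1$.

Our aim is to remove the power laws and the growth restriction, and to find out how far uniqueness extends. For each sign we introduce the conditions
\begin{align}
&\int_1^\infty\frac{g(\pm p)}{f^{-1}(cp)}\,dp<\infty\quad\text{for every }c>0, \tag{K$_\pm$}\\
&\int_1^\infty p\,g(\pm p)\,dp=\infty. \tag{L$_\pm$}
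\end{align}
The first plays the role of the Keller--Osserman condition \cite{Ke,Os}: it keeps the infinite boundary value from invading the interior. The second allows a bounded graph to reach that value at once. The notion of solution is given in Definition \ref{def} and discussed below.

\begin{thm}\label{thm:ex}
Assume (A1) and (A2), and let $u_0\in C(I)$.
\begin{itemize}
\item[(a)] Suppose that $\inf u_0>-\infty$ and that (K$_+$) and (K$_-$) hold. Suppose also that, for each sign, (L$_\pm$) holds or $\lim_{x\to\pm b}u_0(x)=\infty$. Then \eqref{eq}--\eqref{ic} has a smallest solution $U$, and $U$ is continuous.
\item[(b)] If (K$_+$) or (K$_-$) fails, there is no solution.
\item[(c)] If, for one of the signs, (L$_\pm$) fails and $u_0$ is bounded above near $\pm b$, there is no solution.
\end{itemize}
In particular, if at each end $u_0$ is either bounded or tends to $\infty$, the hypotheses of (a) are necessary and sufficient for existence.
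\end{thm}

For $u_0$ bounded below, we measure the defect of monotonicity at the ends by
\[
D(u_0):=\max\Big\{\limsup_{x\to b}\big(u_0(x)-\inf_{[x,b)}u_0\big),\ \limsup_{x\to-b}\big(u_0(x)-\inf_{(-b,x]}u_0\big)\Big\}\in[0,\infty].
\]
It vanishes under (B1), under (B3) with any exponents, and whenever $u_0$ is monotone near the ends, whatever its growth.

\begin{thm}\label{thm:un}
Assume (A1) and (A2). Let $u_0\in C(I)$ be bounded below with $D(u_0)<\infty$, and let $u$ solve \eqref{eq}--\eqref{ic}. Then the hypotheses of Theorem \ref{thm:ex}(a) hold and
\[
U\le u\le U+D(u_0).
\]
In particular, if $D(u_0)=0$, the solution is unique and continuous.
\end{thm}

The next result shows that this estimate is optimal and that (B2) does not imply uniqueness. Its coefficient $g$ satisfies (P1) with $\alpha=3/2$.

\begin{thm}\label{thm:non}
Let $b=1$ and $g(p)=\frac14(1+|p|)^{-3/2}$.
\begin{itemize}
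\item[(a)] Let $f=\sinh$. For every $A>0$ there is a bounded $u_0\in C(I)$ with $D(u_0)=A$ that admits two continuous solutions $u^\pm$ with $\sup(u^+-u^-)=A$.
\item[(b)] There are $f$ satisfying (A1) and $u_0$ satisfying (B2) that admit two continuous solutions $u^\pm$ with $\sup(u^+-u^-)=\infty$.
\end{itemize}
\end{thm}

We impose \eqref{bc} on the lower semicontinuous envelope of $u$, together with a compatibility condition at the corners $(\pm b,0)$. In \cite{Ka} it is imposed only for each fixed $t>0$. Thus our existence statement implies existence in the sense of \cite{Ka}, whereas our uniqueness and non-existence statements concern a smaller class. The solutions constructed in \cite{Ka} lie in this class, and the maximum taken in the proof of \cite[Theorem 3.1]{Ka} relies on uniformity of this kind. Some such restriction is unavoidable: we show in Appendix \ref{app} that (III) is false if nothing is required at the corners.

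Under (P1), condition (L$_\pm$) means $\alpha\le2$, and the substitution $p\mapsto p/c$ shows that (K$_\pm$) means
\begin{equation}\label{KO}
\int_1^\infty\frac{dp}{p^\alpha f^{-1}(p)}<\infty .
\end{equation}
This is automatic for $\alpha>1$, and under (P2) it reads $\beta(1-\alpha)<1$. We obtain two corollaries.

\begin{cor}
Assume (A1), (A2) and (P1), and let $u_0\in C(I)$ be bounded below.
\begin{itemize}
\item If $\alpha\le2$, a solution exists if and only if \eqref{KO} holds.
\item If $\alpha>2$, a solution exists when $u_0\to\infty$ at both ends, and none exists when $u_0$ is bounded near one end.
\end{itemize}
For every $\alpha$ there is at most one solution if $D(u_0)=0$.
\end{cor}

For instance, if $g\equiv1$ and $f(s)=s(\log s)^{-\sigma}$ for large $s$, the problem is solvable exactly when $\sigma>1$.

\begin{cor}
Let $f(s)=|s|^{\beta-1}s$, and let $u_0\in C(I)$ be bounded below with $D(u_0)=0$.
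\begin{itemize}
\item For \eqref{curv}, there is exactly one solution if $0<\beta\le1$ or if $u_0\to\infty$ at both ends. Otherwise there is none.
\item For \eqref{qlap}, there is exactly one solution if $\beta(q-1)<1$. Otherwise there is none.
\end{itemize}
\end{cor}

Two questions remain open. We do not decide existence when (L$_\pm$) fails and $u_0$ is unbounded near $\pm b$ without tending to $\infty$. We also do not know whether uniqueness can fail for the two model equations when $D(u_0)>0$.

We comment on the proofs. For existence, we replace the power-type barriers of \cite{Ka} by exact waves traveling in an oblique direction. The same waves prove both necessity and sufficiency. The idea of excluding solutions by sub-solutions that move in from the boundary comes from \cite{Ka}. For uniqueness, \cite{Ka} shows that the rate in (B3) is preserved in time, which is impossible for bounded data. We use no rate at all. Instead we translate one solution horizontally, a classical device for large solutions, and we do so separately on the two halves of $I$. This produces an interior maximum that need not be strict. Since $f$ and $g$ are merely continuous, excluding it requires a local Lipschitz estimate in $x$ and $t$, which we get from an intersection argument.

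We now mention other related work. Condition (L$_\pm$) appears in the work of Andrews and Clutterbuck \cite{AC}. Using translating solutions, they showed that it characterizes the equations $u_t=g(u_x)u_{xx}$ whose gradients are controlled by the initial oscillation and the elapsed time. Intersection arguments go back to Sturm; see \cite{An,Ma}, and \cite[Chapter 8]{Cl} for their use in gradient estimates. Large solutions of the $q$-Laplace flow with $1<q<2$ were constructed in \cite{BIV}. Moll and Petitta \cite{MP} proved existence and uniqueness of entropy large solutions of that flow for nonnegative locally integrable data, using its divergence structure. For quasilinear equations on the whole line without growth conditions we refer to \cite{CK,DS}. Non-uniqueness for curve shortening flow in a specially chosen metric was found in \cite{Pe}.

Section \ref{sec:def} fixes the notion of solution, and Section \ref{sec:com} contains the comparison principle. Theorems \ref{thm:ex} and \ref{thm:un} are proved in Section \ref{sec:ex}, and Theorem \ref{thm:non} in Section \ref{sec:non}.

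\section{Definition of viscosity solutions}\label{sec:def}

Put $Q:=I\times(0,\infty)$, $Q_0:=I\times[0,\infty)$ and
\[
m_\pm:=\liminf_{x\to\pm b}u_0(x).
\]
Sub- and super-solutions of \eqref{eq} are meant in the viscosity sense \cite{CIL}. They are real-valued, and upper and lower semicontinuous respectively. A \emph{continuous solution of \eqref{eq}} is both, and no boundary condition is implied by this term. The upper and lower semicontinuous envelopes $u^*$ and $u_*$ are taken on the closure of the domain of $u$.

\begin{defi}\label{def}
Let $0<T\le\infty$. A lower semicontinuous function $v:I\times[0,T)\to\R$ is an \emph{upper solution for $u_0$} if it is a super-solution of \eqref{eq}, $v(\cdot,0)\ge u_0$, and
\begin{align}
v_*(\pm b,t)&=\infty\quad\text{for }0<t<T,\label{side}\\
v_*(\pm b,0)&\ge m_\pm.\label{corner}
\end{align}
A locally bounded function $u:Q_0\to\R$ is a \emph{solution of \eqref{eq}--\eqref{ic}} if $u_*$ is an upper solution for $u_0$ and $u^*$ is a sub-solution of \eqref{eq} with $u^*(\cdot,0)\le u_0$ in $I$.
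\end{defi}

Equation \eqref{eq} is invariant under translations in $x$, $t$ and $u$, and affine functions of $x$ solve it. The reflection $x\mapsto-x$ replaces $g(p)$ by $g(-p)$. The reflection $u\mapsto-u$ does the same and also replaces $f(s)$ by $-f(-s)$. Both preserve (A1) and (A2), so we usually treat only one of two symmetric cases.

The parabolic boundary $\partial_pR$ of a rectangle $R$ consists of its bottom and its two lateral sides. We use the standard comparison principle on bounded domains in the following form; see \cite[Theorem 8.2]{CIL} and its proof.

\begin{lem}\label{lem:basic}
Let $u$ and $v$ be a sub- and a super-solution of \eqref{eq} in a bounded rectangle $R=(a_1,a_2)\times(t_1,t_2)$. If $\limsup(u-v)\le0$ at every point of $\partial_pR$ with $t<t_2$, then $u\le v$ in $R$.
\end{lem}

We also use Perron's method and the stability of viscosity solutions under locally uniform limits \cite[Sections 4, 6 and 8]{CIL}.

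\section{Comparison principle}\label{sec:com}

The result of this section places no growth condition on the sub-solution.

\begin{thm}\label{thm:com}
Let $v$ be a continuous solution of \eqref{eq}--\eqref{ic} whose initial function $v_0\in C^2(I)$ is bounded below. Let $u$ be a sub-solution of \eqref{eq}, upper semicontinuous on $Q_0$, with $u(\cdot,0)\le v_0$. Then $u\le v+D(v_0)$ in $Q_0$.
\end{thm}

We first show that $v$ is locally Lipschitz. The argument combines the next lemma with an elementary planar fact: two paths in a rectangle meet if their four endpoints alternate along its boundary.

\begin{lem}\label{lem:path}
Let $u\in C(Q_0)$ solve \eqref{eq}, let $R=[a_1,a_2]\times[t_1,t_2]\subset Q_0$, and let $\psi\in C^2(R)$ solve \eqref{eq}. Let $w$ be $u-\psi$ or $\psi-u$, and let $\lambda\in\R$. Then every point of $\{w>\lambda\}\subset R$ can be joined within this set to a point $(x',t')\in\partial_pR$ such that $x'$ is a local maximum point of $w(\cdot,t')$ on $[a_1,a_2]$.
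\end{lem}

\begin{proof}
By symmetry let $w=u-\psi$. Let $w(P)>\lambda$, and let $O$ be the component of $\{w>\lambda\}$ containing $P$. It is relatively open and path connected, and $w=\lambda$ on $\overline O\setminus O$. For small $\mu>0$, the maximum of $w-\mu t$ over $\overline O$ is therefore attained at some $(x',t')\in O$. If this point were not on $\partial_pR$, the sub-solution inequality would give
\[
\psi_t+\mu\le f(g(\psi_x)\psi_{xx})=\psi_t,
\]
which is absurd. As usual, the inequality remains valid when $t'=t_2$, as one sees by making the maximum strict and using the penalty $\eta/(t_2-t)$ with $\eta\to0$.
\end{proof}

\begin{lem}\label{lem:space}
Let $u\in C(Q_0)$ solve \eqref{eq}, let $0<a<a'<b$, and suppose $|u|\le K$ on $[-a',a']\times[0,T]$. Let $\delta\ge0$ and $L\ge2K/(a'-a)$. If
\[
|u(x,t)-u(y,t)|\le\delta+L|x-y|
\]
holds for $t=0$ and $x,y\in[-a',a']$, then it holds for $0\le t\le T$ and $x,y\in[-a,a]$.
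\end{lem}

\begin{proof}
Put $w=u-Lx$. If the claim fails, then up to reflection there are points $P_i=(x_i,t_0)$ with $-a\le x_1<x_2\le a$ and $0<t_0\le T$, and a number $\lambda$, such that
\[
w(P_1)<\lambda\le\lambda+\delta<w(P_2).
\]
Apply Lemma \ref{lem:path} in $R=[-a',a']\times[0,t_0]$. It joins $P_1$ to some $E_1\in\partial_pR$ within $\{w<\lambda\}$, and $P_2$ to some $E_2\in\partial_pR$ within $\{w>\lambda+\delta\}$.

On the left side of $R$ we have $w\ge La'-K\ge La+K\ge w(P_2)$, so $E_1$ is not there. Likewise $E_2$ is not on the right side. If both are on the bottom, the hypothesis at $t=0$ forces $E_2$ to lie to the left of $E_1$. In every case the counterclockwise order along $\partial R$ is $E_2,E_1,P_2,P_1$. Hence the two paths meet, a contradiction.
\end{proof}

\begin{lem}\label{lem:lip}
If $u\in C(Q_0)$ solves \eqref{eq} and $u(\cdot,0)\in C^2(I)$, then $u$ is locally Lipschitz in $Q_0$.
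\end{lem}

\begin{proof}
Fix $0<a_0<a<b$ and $T>0$. By Lemma \ref{lem:space} with $\delta=0$, the functions $u(\cdot,t)$, $t\le T$, have a common Lipschitz constant $L$ on $[-a,a]$. For $\Lambda>0$ define $W$ by
\[
W(0)=0,\qquad\int_0^{W'(\xi)}g(p)\,dp=f^{-1}(\Lambda)\,\xi
\]
on the compact interval $J$ where $|W'|\le L+1$. Then $W''=f^{-1}(\Lambda)/g(W')$, and $W(x-h)+\Lambda t$ solves \eqref{eq}. Take $\Lambda$ so large that $|J|\le a-a_0$ and $W''\ge\max_{[-a,a]}u_{xx}(\cdot,0)$.

Fix $|x_0|\le a_0$ and $0\le t_0<t_1\le T$. For $h\in x_0-J$ put
\[
w_h(x,t):=u(x,t)-W(x-h)-\Lambda t,\qquad x\in h+J\subset[-a,a].
\]
The function $w_h(\cdot,0)$ is concave. For $t\le T$, the function $w_h(\cdot,t)$ is strictly increasing near the left end of $h+J$ and strictly decreasing near the right end. Thus the paths that Lemma \ref{lem:path} provides for $w_h$ always end on the bottom of the rectangle.

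We claim that the set $S(h)$ of maximum points of $w_h(\cdot,t_0)$ is an interval. Otherwise $t_0>0$, and there are points $P_1,P_2,P_3$, in this order on the top of $R=(h+J)\times[0,t_0]$, and a number $\lambda$ with
\[
w_h(P_1)=w_h(P_3)>\lambda>w_h(P_2).
\]
Both $P_1$ and $P_3$ are joined within $\{w_h>\lambda\}$ to the interval $\{w_h(\cdot,0)>\lambda\}$, and hence to each other. This path must meet the path joining $P_2$ to $\partial_pR$ within $\{w_h<\lambda\}$, which is impossible.

The sets $\{h:\min S(h)\le x_0\}$ and $\{h:\max S(h)\ge x_0\}$ are closed and cover the interval $x_0-J$. Each contains one of its endpoints. So they intersect, and $x_0\in S(h)$ for some $h$. Lemma \ref{lem:path} in $(h+J)\times[t_0,t_1]$ now gives
\[
w_h(x_0,t_1)\le\max w_h(\cdot,t_0)=w_h(x_0,t_0).
\]
That is, $u(x_0,t_1)-u(x_0,t_0)\le\Lambda(t_1-t_0)$. A lower bound follows by considering $-u$.
\end{proof}

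\begin{proof}[Proof of Theorem \ref{thm:com}]
We may assume $D:=D(v_0)<\infty$. For $T,\mu>0$ put
\[
\Psi(x,t):=u(x,t)-v(x,t)-\frac{\mu}{T-t},\qquad M:=\max_{0\le t<T}\Psi(0,t).
\]
It suffices to prove $\Psi\le D$ in $I\times[0,T)$.

\emph{Step 1. Reduction to the midpoint.} For small $\vep>0$ let
\[
D_\vep:=\sup_{0\le x<b-\vep}\big(v_0(x)-v_0(x+\vep)\big),\qquad
M_\vep:=\sup_{0\le t<T}\Big(u(0,t)-v(\vep,t)-\frac\mu{T-t}\Big).
\]
The definition of $D$ and uniform continuity on compact sets give $\limsup_{\vep\to0}D_\vep\le D$ and $M_\vep\to M$. In $(0,b-\vep)\times(0,T)$ we compare $u$ with the super-solution
\[
v(x+\vep,t)+\frac\mu{T-t}+\max\{M_\vep,D_\vep\}.
\]
The two are ordered on the bottom and on $x=0$ by construction. They are ordered at $(b-\vep,t)$ for $t>0$ by \eqref{side}, since $u$ is locally bounded above there. At $(b-\vep,0)$ we use \eqref{corner} and the inequality
\[
v_0(b-\vep)-\liminf_{x\to b}v_0(x)\le D_\vep .
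\]
Lemma \ref{lem:basic} applies. Letting $\vep\to0$, and arguing in the same way on $(-b,0)$, we obtain
\[
\Psi\le\max\{M,D\}\quad\text{in }I\times[0,T).
\]

\emph{Step 2. Exclusion of an interior maximum.} Suppose $M>D$. Then $\Psi$ attains its global maximum at a point $(0,t_0)$, and $t_0>0$ because $\Psi(\cdot,0)<0$. Maximize
\[
u(x,t)-v(y,t)-\frac\mu{T-t}-\frac{(x-y)^2}{2\vep}-x^4-(t-t_0)^2
\]
over a small closed neighborhood of $(0,0,t_0)$. The maximum points converge to $(0,0,t_0)$ as $\vep\to0$. The Crandall--Ishii lemma \cite[Theorem 8.3]{CIL} yields limiting jets $(\tau_1,p_1,z_1)\in\overline P^{2,+}u$ and $(\tau_2,p_2,z_2)\in\overline P^{2,-}v$ at these points with
\[
\tau_1-\tau_2\to\nu:=\frac\mu{(T-t_0)^2},\qquad p_1-p_2\to0,\qquad z_1\le z_2+o(1).
\]
By Lemma \ref{lem:lip} the pairs $(\tau_2,p_2)$ are bounded, so along a subsequence they converge to some $(\tau,p)$. The viscosity inequalities give
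\[
\frac{f^{-1}(\tau_1)}{g(p_1)}\le z_1\le z_2+o(1)\le\frac{f^{-1}(\tau_2)}{g(p_2)}+o(1).
\]
In the limit $f^{-1}(\tau+\nu)\le f^{-1}(\tau)$, contrary to (A1). Hence $M\le D$.
\end{proof}

\section{Existence and nonexistence of solutions}\label{sec:ex}

The main barriers in this section come from one family of traveling waves. Condition (K$_\pm$) governs their width, and (L$_\pm$) governs the height of those that move vertically.

\subsection{Traveling waves and compactness}

For $c\ge0$ and $\Lambda>0$ put
\[
X_\pm=X_\pm(c,\Lambda):=\int_0^\infty\frac{g(\pm p)}{f^{-1}(\Lambda+cp)}\,dp\in(0,\infty].
\]
Define convex increasing functions $Z^\pm\in C^2([0,X_\pm))$ by
\[
Z^\pm(0)=0,\qquad\int_0^{(Z^\pm)'(\xi)}\frac{g(\pm p)}{f^{-1}(\Lambda+cp)}\,dp=\xi .
\]
Their derivatives increase from $0$ to $\infty$, and differentiation shows that $Z^\pm(\pm x+ct)+\Lambda t$ solves \eqref{eq}. When $c=0$,
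\begin{equation}\label{height}
\sup Z^\pm=\frac1{f^{-1}(\Lambda)}\int_0^\infty p\,g(\pm p)\,dp .
\end{equation}

For $N>0$ let $Z_N^\pm\in C^1(\R)$ vanish on $(-\infty,0]$, agree with $Z^\pm$ until the slope reaches $N$, and be affine afterwards. Then $Z_N^\pm(\pm x+ct)+\Lambda t$ is a super-solution in the whole plane. Indeed, its time derivative is positive on the affine pieces. At a junction, a test function touching from below has the same first derivatives, and its second derivative in $x$ does not exceed either one-sided value. Moreover,
\begin{equation}\label{steep}
Z_N^\pm\le Z^\pm\ \text{ on }[0,X_\pm),\qquad Z_N^\pm(\xi)\ge N(\xi-X_\pm)\ \text{ for }\xi>X_\pm .
\end{equation}

\begin{lem}\label{lem:upper}
Assume (K$_+$) and (K$_-$), and let $0<a<a'<b$ and $T>0$. There is $\Lambda>0$ such that every solution $u\in C(Q_0)$ of \eqref{eq} satisfies
\[
u(x,t)\le\max_{[-a',a']}u(\cdot,0)+\Lambda t\qquad\text{for }|x|\le a,\ 0\le t\le T.
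\]
\end{lem}

\begin{proof}
Let $K$ be the maximum on the right. Choose $h\in(a,a')$ and put $c=(h-a)/T$. By dominated convergence, $X_\pm(c,\Lambda)<a'-h$ for large $\Lambda$. The function
\[
K+\Lambda t+Z_N^+(x-h+ct)+Z_N^-(-x-h+ct)
\]
is a super-solution for $t<T$, because its last two terms vanish for $x\le a$ and for $x\ge-a$ respectively. By \eqref{steep}, for large $N$ it dominates $u$ on the parabolic boundary of $(-a',a')\times(0,T)$. Lemma \ref{lem:basic} gives the claim.
\end{proof}

\begin{prop}\label{prop:cpt}
Assume (K$_+$) and (K$_-$). Let $u_n\in C(Q_0)$ be solutions of \eqref{eq}, uniformly bounded below, such that $u_n(\cdot,0)$ converges locally uniformly in $I$. Then a subsequence converges locally uniformly in $Q_0$ to a continuous solution of \eqref{eq}.
\end{prop}

\begin{proof}
Fix $0<a_0<a<a'<b$ and $T>0$. Lemma \ref{lem:upper} gives $|u_n|\le K$ on $[-a',a']\times[0,T]$. By Lemma \ref{lem:space}, for each $\delta>0$ there is $L$, independent of $n$, such that
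\[
|u_n(x,t)-u_n(y,t)|\le\delta+L|x-y|\qquad\text{for }x,y\in[-a,a],\ t\le T.
\]
Choose $A$ with $A(a-a_0)^2\ge2K$ and $L|\xi|\le\delta+A\xi^2$ for all $\xi$. Put $B:=\max\{|f(\pm2Ag(p))|:|p|\le4Ab\}$. For $|y|\le a_0$ and $s<T$, compare $u_n$ in $(-a,a)\times(s,T)$ with
\begin{equation}\label{parab}
u_n(y,s)\pm\big(2\delta+A(x-y)^2+B(t-s)\big).
\end{equation}
This gives $|u_n(y,t)-u_n(y,s)|\le2\delta+B(t-s)$ for $s\le t\le T$. The sequence is thus locally equicontinuous, and we conclude by the Arzel\`a--Ascoli theorem and stability.
\end{proof}

\subsection{Existence and uniqueness}

We solve Dirichlet problems on a larger interval, with initial functions that increase to $u_0$ in $I$ and to $\infty$ outside $\overline I$. The following proposition contains Theorem \ref{thm:ex}(a).

\begin{prop}\label{prop:min}
Under the hypotheses of Theorem \ref{thm:ex}(a) there is a continuous solution $U$ of \eqref{eq}--\eqref{ic} with $U\ge\inf u_0$. It lies below every upper solution for $u_0$, on the time interval where the latter is defined.
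\end{prop}

\begin{proof}
\emph{Step 1. Approximation.} Let $m:=\inf u_0$ and
\[
\varphi_k(x):=\inf_{y\in I}\big(u_0(y)+k|x-y|\big),\qquad x\in\R .
\]
This is the largest $k$-Lipschitz function lying below $u_0$ on $I$, and $\varphi_k\uparrow u_0$ locally uniformly in $I$.

There is a solution $u_k\in C([-2b,2b]\times[0,\infty))$ of \eqref{eq} equal to $\varphi_k$ on the parabolic boundary. This follows from Perron's method and Lemma \ref{lem:basic}. Indeed, functions of the form \eqref{parab} are barriers on the bottom, and the affine functions $\varphi_k(2b)\pm k(2b-x)$ and $\varphi_k(-2b)\pm k(2b+x)$ are barriers on the sides.

By comparison, $u_k\le u_{k+1}$. Also, $u_k$ dominates every affine function with slope in $[-k,k]$ that lies below $u_0$ on $I$. In particular,
\begin{equation}\label{cone}
u_k(x,t)\ge m+k(|x|-b)_+ .
\end{equation}
By Proposition \ref{prop:cpt}, $U:=\lim u_k$ is a continuous solution of \eqref{eq} in $Q_0$ with $U(\cdot,0)=u_0$. Since $\varphi_k(\pm b)\le m_\pm$, Lemma \ref{lem:basic} shows that each $u_k$, and hence $U$, lies below every upper solution for $u_0$.

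\emph{Step 2. The boundary condition.} The continuity of $u_k$ gives
\[
U_*(b,t)\ge\sup_ku_k(b,t)\qquad\text{for }t\ge0.
\]
If $K<m_+$, then $K+N(x-b)\le u_0$ on $I$ for some $N>0$, so $u_k(b,t)\ge K$ for $k\ge N$. Therefore $U_*(b,t)\ge m_+$ for all $t\ge0$. This proves \eqref{corner}, and also \eqref{side} when $m_+=\infty$.

It remains to prove \eqref{side} under (L$_+$). Fix $t_0,\Lambda>0$ and let $Z=Z^+$ with $c=0$. By \eqref{height} there is $\xi\in(0,X_+)$ with $Z(\xi)=\Lambda t_0$. Choose $\eta\in(0,b)$ with $\xi+\eta<X_+$, and put $a:=\max\{b-\xi,-2b\}$. Consider the bounded solution
\[
\psi(x,t):=m+Z(x-b+\xi)+\Lambda(t-t_0)\qquad\text{on }[a,b+\eta]\times[0,t_0].
\]
We have $\psi(x,0)\le m+Z'(\xi+\eta)(x-b)_+$. If $a=b-\xi$, then $\psi(a,t)\le m$. At $x=-2b$ and at $x=b+\eta$, \eqref{cone} gives $u_k\ge m+k\eta$. So for large $k$ we have $\psi\le u_k$ on the parabolic boundary, and hence
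\[
u_k(b,t_0)\ge\psi(b,t_0)=m+\Lambda t_0 .
\]
As $\Lambda$ is arbitrary, $U_*(b,t_0)=\infty$.
\end{proof}

We call $U$ the \emph{minimal solution} with initial function $u_0$.

\subsection{Non-existence}

If (K$_+$) fails, arbitrarily steep waves of infinite width carry the boundary value inward at a fixed speed. If (L$_+$) fails, a wave of finite height with a vertical tangent holds the solution down.

\begin{proof}[Proof of Theorem \ref{thm:ex}(b)]
Suppose that the integral in (K$_+$) diverges for $c_0>0$, and put $c=c_0/2$. Since $1+cp\le c_0p$ for large $p$, we have $X_+(c,1)=\infty$. Let $Z$ be the corresponding profile on $[0,\infty)$.

If $u$ is a solution, then \eqref{side} and lower semicontinuity give $u_*\ge m$ on $\overline I\times[1,3]$ for some $m\in\R$. For $h>b$ the function
\[
m+Z(x+h+c(t-1))-Z(b+h)+(t-1)
\]
is a bounded solution of \eqref{eq} in $I\times(1,3)$, and it is at most $m$ at $t=1$. By Lemma \ref{lem:basic} it lies below $u_*$. For $x\in I$ with $x>b-c$, convexity gives
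\[
u_*(x,2)\ge m+Z'(b+h)(x+c-b).
\]
The right-hand side tends to $\infty$ with $h$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}(c)]
Suppose that (L$_+$) fails, $u_0$ is bounded above on $[0,b)$, and $u$ is a solution. Choose $K$ with $u_0\le K$ on $[0,b)$ and $u^*(0,t)\le K$ for $t\le1$. Take $c=0$ and $\Lambda$ so large that $X_+<b$. By \eqref{height}, $H:=\sup Z^+$ is finite.

Let $0<h<b-X_+$ and $h+X_+<a'<b$. By \eqref{steep} and Lemma \ref{lem:basic}, for large $N$,
\[
u^*\le K+\Lambda t+Z_N^+(x-h)\qquad\text{in }(0,a')\times(0,1).
\]
Hence $u\le K+\Lambda+H$ in $(0,h+X_+)\times(0,1)$. Letting $h\to b-X_+$ contradicts \eqref{side}.
\end{proof}

We can now complete the uniqueness theory.

\begin{proof}[Proof of Theorem \ref{thm:un}]
If $m_\pm<\infty$, then $\limsup_{x\to\pm b}u_0\le m_\pm+D(u_0)<\infty$. So at each end $u_0$ is bounded or tends to $\infty$. Since a solution exists, parts (b) and (c) of Theorem \ref{thm:ex} show that the hypotheses of part (a) hold. Proposition \ref{prop:min} gives $U\le u$.

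For $\delta>0$ choose $v_0\in C^2(I)$ with $u_0\le v_0\le u_0+\delta$, and let $V$ be its minimal solution. Then $D(v_0)\le D(u_0)+\delta$. Also $V\le U+\delta$, because $U+\delta$ is an upper solution for $v_0$. Theorem \ref{thm:com} yields
\[
u^*\le V+D(v_0)\le U+D(u_0)+2\delta,
\]
and we let $\delta\to0$.
\end{proof}

\section{Non-uniqueness of solutions}\label{sec:non}

In both examples $u_0$ consists of peaks and wells that accumulate at $x=1$. If the solution is high near the boundary, the nearest well fills before the next peak collapses, and the high region grows. If it is low there, the nearest peak collapses first, and the low region grows. Either alternative can be started arbitrarily close to the corner $(1,0)$. The two solutions are the resulting limits.

Let $b=1$ and $g(p)=\frac14(1+|p|)^{-3/2}$. Then (K$_\pm$) and (L$_\pm$) hold for every $f$. We use the space variable $d=1-x\in(0,2)$, which leaves \eqref{eq} unchanged. For a bounded open interval $J$ of length $\ell$ put
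\[
W_J:=\frac{(\ell-2y)^2}{4y}=\frac{\ell^2}{4y}-\ell+y\quad\text{on }J,\qquad y:=\operatorname{dist}(\cdot,\partial J).
\]
This is a nonnegative convex $C^2$ function that diverges at $\partial J$, and $g(W_J')W_J''=1/\ell$. Thus $W_J+c_+(\ell)t$ and $-W_J-c_-(\ell)t$ solve \eqref{eq}, where
\[
c_\pm(\ell):=\pm f(\pm1/\ell).
\]

\begin{lem}\label{lem:rules}
Let $z\in C(Q_0)$ solve \eqref{eq}. Let $J$ be an open interval with $\overline J\subset(0,2)$, let $J'\subset J$ be a compact interval, and put $\omega:=\max_{J'}W_J$. Let $0\le s\le t$ and $h\in\R$.
\begin{itemize}
\item[(i)] If $z(\cdot,s)\le h$ on $J$, then $z(\cdot,t)\le h+\omega+c_+(|J|)(t-s)$ on $J'$.
\item[(ii)] If $z\le h$ on $\partial J'\times[s,t]$ and $z(\cdot,s)\le h+c_-(|J|)(t-s)$ on $J'$, then $z(\cdot,t)\le h+\omega$ on $J'$.
\end{itemize}
The same statements hold for $-z$, with $c_+$ and $c_-$ interchanged.
\end{lem}

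\begin{proof}
For $\tau\in[s,t]$, compare $z(\cdot,\tau)$ with $h+W_J+c_+(|J|)(\tau-s)$ on $J$ in case (i), and with $h+\omega-W_J+c_-(|J|)(t-\tau)$ on $J'$ in case (ii).
\end{proof}

Every pair $(J,J')$ to which we apply this lemma is one of finitely many fixed pairs dilated by a factor $r$. Hence $\omega\le Cr$ with an absolute constant $C\ge1$, which we now fix.

\subsection{Bounded initial functions}

\begin{proof}[Proof of Theorem \ref{thm:non}(a)]
Here $c_\pm(\ell)=c(\ell):=\sinh(1/\ell)$. For $k\ge1$ put
\[
d_k:=(2/3)^k,\qquad P_k:=[1.01d_{k+1},0.99d_k],\qquad K_k:=[0.02d_k,0.98d_k].
\]
Choose a continuous $u_0$ with values in $[0,A]$ that vanishes for $d\ge1$, vanishes on $P_k$ for odd $k$, and equals $A$ on $P_k$ for even $k$. Then $D(u_0)=A$ and $m_\pm=0$.

Let $u^n$ be the minimal solution whose initial function equals $u_0$ for $d\ge0.99d_n$ and is constant for $d\le0.99d_n$. By Proposition \ref{prop:cpt}, $u^n$ converges to some $u^-$ along a sequence of odd $n$, and to some $u^+$ along a sequence of even $n$. Both limits dominate the minimal solution with initial function $0$. So they satisfy \eqref{side} and \eqref{corner}, and they solve \eqref{eq}--\eqref{ic}.

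Define
\[
s_k:=\frac{2A}{c(0.6d_{k+2})},\qquad e_k:=Cd_k+c(0.7d_k)s_{k-2}=Cd_k+2A\,\frac{c(0.7d_k)}{c(0.6d_k)} .
\]
Then $s_k\le s_{k-2}/2$ and $\sum e_k<\infty$. Let $z=u^n$ for odd $n$ and $z=A-u^n$ for even $n$. In both cases $z$ solves \eqref{eq} and $z(\cdot,0)\le A$. Moreover, $z(\cdot,0)$ vanishes on $(0,0.99d_n]$ and on each $P_k$ with $k\equiv n\pmod2$. We claim that for these $k$ with $3\le k\le n$,
\begin{equation}\label{claimA}
z(\cdot,s_k)\le h_k:=e_n+2\sum_{j>k}e_j\qquad\text{on }K_k .
\end{equation}

For $k=n$ this follows from Lemma \ref{lem:rules}(i) with $J=(0.01d_n,0.99d_n)$. Assume \eqref{claimA} for $k$, and write $r=d_k$, so that $P_{k-2}=[1.515r,2.2275r]$. We apply (i) on the interior of $K_k$ from time $s_k$, and on the interior of $P_{k-2}$ and on $(0.5r,2r)$ from time $0$. All three intervals are longer than $0.7r$. Thus, for $s_k\le t\le s_{k-2}$,
\begin{equation}\label{threeA}
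z(\cdot,t)\le
\begin{cases}
h_k+e_k&\text{on }[0.045r,0.97r],\\
A+e_k&\text{on }[0.97r,1.53r],\\
e_k&\text{on }[1.53r,2.205r].
\end{cases}
\end{equation}
Since $c(0.6r)(s_{k-2}-s_k)\ge A$, part (ii) applies with $J=(0.95r,1.55r)$, $J'=[0.97r,1.53r]$ and $h=h_k+e_k$. Together with \eqref{threeA} it gives
\[
z(\cdot,s_{k-2})\le h_k+2e_k\le h_{k-2}\qquad\text{on }[0.045r,2.205r]=K_{k-2}.
\]
This proves the claim.

Now let $k\ge5$ be odd. At the point $(d_k/2,s_{k-1})$ we use \eqref{threeA} for odd $n$, and \eqref{claimA} with index $k-1$ for even $n$. Letting $n\to\infty$ gives
\[
(u^+-u^-)(d_k/2,s_{k-1})\ge A-4\sum_{j\ge k}e_j .
\]
Hence $\sup(u^+-u^-)\ge A$, and Theorem \ref{thm:un} gives equality.
\end{proof}

\subsection{Initial functions satisfying (B2)}

If $u_0\to\infty$, the low region must also lose height as it grows. We arrange this by making concave parts of the graph move much faster than convex parts.

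\begin{proof}[Proof of Theorem \ref{thm:non}(b)]
\emph{Step 1. Choice of $f$ and $u_0$.} Let $\lambda=1.005$ and $B=10^7$. Fix $\beta$ so large that $(7/8)^\beta\le10^{-3}$ and $(7/6)^\beta\ge64B$. Put
\[
r_n:=4^{-n},\qquad Y_n:=\lambda^n,\qquad t_n:=Y_n(0.7r_n)^\beta,\qquad\ell_n:=2\sqrt{r_nY_n}.
\]
Then $t_{n+1}\le t_n/32$, and $\ell_n=2r_n^\theta$ for some $\theta\in(0,1/2)$. Let $\sigma:=\beta/\theta>2\beta$ and $\xi_n:=1/(2r_n)$.

For $s\ge0$ set $f(s)=s^\beta$ and $f(-s)=-F(s)$, where $F$ is the piecewise affine interpolation of the values
\[
F(0)=0,\qquad F(\xi_n)=(16\xi_n)^\sigma,\qquad F(3\xi_n)=2F(\xi_n)\qquad(n\ge0).
\]
Then (A1) holds, and $(4s)^\sigma\le F(s)\le(64s)^\sigma$ for $s\ge\xi_0$. For large $n$ it follows that
\begin{equation}\label{speeds}
\begin{gathered}
c_-(0.96r_n)\le2c_-(2r_n),\qquad c_-(\ell_n)\ge2^\sigma r_n^{-\beta}\ge\frac{2Y_n}{t_n},\\
c_-(64\ell_n)\le2^{-\sigma}r_n^{-\beta}\le\frac{Y_{n-1}}{t_{n-1}} .
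\end{gathered}
\end{equation}
Put $H_n:=c_-(2r_n)t_n/4$. Then $H_n/Y_n\to\infty$ and $H_n=O(r_n^{-\sigma})$. Fix $n_0$ such that, for all $n\ge n_0$, \eqref{speeds} holds and
\[
Cr_n\le10^{-5},\qquad n+1\le0.4Y_n,\qquad H_n\ge4BY_{n+1},\qquad\ell_n\ge10r_n .
\]
For $n\ge n_0$ let $u_0=n$ on $[2r_n,4r_n]$ and $u_0=H_n$ on $[1.02r_n,1.98r_n]$, and interpolate affinely in the gaps. Extend $u_0$ to a nonnegative continuous function on $(0,2)$ that equals $1/(2-d)$ near $d=2$. It satisfies (B2).

Let $u^{N,-}$ be the minimal solution obtained by replacing $u_0$ with $N+1$ on $(0,r_N]$. Let $u^{N,+}$ be the one obtained by replacing $u_0$ with $\max\{u_0,H_N\}$ on $(0,1.02r_N]$. By Proposition \ref{prop:cpt}, $u^{N,\pm}\to u^\pm$ along a subsequence. By minimality, both limits dominate every $u^{M,-}$. Hence they satisfy \eqref{side} and \eqref{corner} with $m_\pm=\infty$, and they solve \eqref{eq}--\eqref{ic}.

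\emph{Step 2. The low solution.} We show by downward induction that $z=u^{N,-}$ satisfies
\begin{equation}\label{low}
z(\cdot,t_{n+1})\le Y_n\quad\text{on }[0.1r_n,0.9r_n],\qquad n_0\le n\le N.
\end{equation}
Write $r=r_n$ and
\[
e:=Cr+c_+(0.8r)t_n=Cr+(7/8)^\beta Y_n\le0.002Y_n .
\]
For $n=N$, Lemma \ref{lem:rules}(i) with $J=(0.05r,r)$ gives the bound $N+1+e\le Y_N$.

Assume \eqref{low} for $n$. Apply (i) on $(0.1r,0.9r)$ from time $t_{n+1}$, and on $(0.5r,4r)$ and $(2r,4r)$ from time $0$. For $t_{n+1}\le t\le t_n$ we get
\[
z(\cdot,t)\le
\begin{cases}
Y_n+e&\text{on }[0.2r,0.8r],\\
H_n+e&\text{on }[0.8r,2.2r],\\
n+e&\text{on }[2.2r,3.6r].
\end{cases}
\]
Since $c_-(2r)(t_n/2-t_{n+1})\ge H_n$, part (ii) with $J=(0.5r,2.5r)$ and $J'=[0.8r,2.2r]$ shows that $z(\cdot,t_n/2)\le Y_n+2e$ on $[0.2r,3.6r]$.

Next take $J=(5r-\ell_n,5r)$. On $[0.2r,3.6r]$ the function
\[
\rho(d):=W_J(d)-W_J(0.2r)=Y_n\Big(\frac r{5r-d}-\frac1{4.8}\Big)-(d-0.2r)
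\]
is increasing, with $\rho(0.4r)\ge0.009Y_n$ and $\rho(3.6r)\le0.51Y_n$. By \eqref{speeds} and the preceding bounds, the solution
\[
Y_n+2e-\rho(d)+c_-(\ell_n)(t_n-t)
\]
dominates $z$ on the parabolic boundary of $[0.2r,3.6r]\times[t_n/2,t_n]$. Therefore $z(\cdot,t_n)\le0.995Y_n\le Y_{n-1}$ on $[0.4r,3.6r]$. This is \eqref{low} for $n-1$.

\emph{Step 3. The high solution.} We show, again by downward induction, that $z=u^{N,+}\ge0$ satisfies
\begin{equation}\label{high}
z\ge BY_n\quad\text{on }(0,1.8r_n]\times[t_n,t_{n-1}],\qquad n_0\le n\le N.
\end{equation}
Write $r=r_n$. We first find $s\in[0,t_n]$ such that
\begin{equation}\label{block}
z(\cdot,s)\ge BY_{n+1}-1\quad\text{on }(0,1.9r].
\end{equation}
For $n=N$ take $s=0$. For $n<N$ take $s=t_n/16$, and assume \eqref{high} for $n+1$. Then $z\ge BY_{n+1}$ on $(0,0.45r]\times[t_{n+1},s]$. Part (i) for $-z$ with $J=(1.02r,1.98r)$, together with \eqref{speeds}, gives
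\[
z\ge H_n/2-Cr\ge BY_{n+1}\quad\text{on }[1.04r,1.9r]\times[0,s].
\]
Furthermore,
\[
c_+(0.6r)(s-t_{n+1})\ge(7/6)^\beta Y_n/32\ge BY_{n+1}.
\]
So part (ii) for $-z$, with $J=(0.445r,1.045r)$ and $J'=[0.45r,1.04r]$, completes the proof of \eqref{block}.

Now take $J=(1.9r-64\ell_n,1.9r)$ and consider the solution
\[
\psi:=BY_{n+1}-1-\big(W_J(d)-W_J(0)\big)-c_-(64\ell_n)(t-s)
\]
in $(0,1.9r)\times(s,t_{n-1})$. By \eqref{block}, $\psi\le z$ at $t=s$. Also $\psi\to-\infty$ as $d\to1.9r$, while $z\to\infty$ as $d\to0$ by \eqref{side} and \eqref{corner}. Hence $z\ge\psi$. For $d\le1.8r$ we have $W_J(d)\le(64\ell_n)^2/(0.4r)=40960Y_n$. Using \eqref{speeds}, we conclude that
\[
z\ge(B\lambda-40962)Y_n\ge BY_n\quad\text{on }(0,1.8r]\times[s,t_{n-1}].
\]
This proves \eqref{high}.

Letting $N\to\infty$ in \eqref{low} and \eqref{high}, we find $u^-\le Y_n$ and $u^+\ge BY_{n+1}$ at the point $(0.4r_n,t_{n+1})$, for every $n\ge n_0$. Thus $u^+-u^-$ is unbounded.
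\end{proof}

\appendix

\section{The condition at the corners}\label{app}

We show that \eqref{corner} cannot be dropped, even under the hypotheses of (III). In the following example (P1) holds with $\alpha=2$, and (B3) holds with $\gamma_\pm=0$.

\begin{prop}
Let $b=\pi/2$, $g(p)=(1+p^2)^{-1}$ and $u_0=-\log\cos x$. For some $f$ satisfying (A1) there is $u\in C(Q_0)$ that satisfies \eqref{eq}, \eqref{ic} and \eqref{side} and differs from the solution $S:=u_0+f(1)t$.
\end{prop}

\begin{proof}
Let $d=b-x$, $\vep=e^{-1/t^2}$ and $\rho=t^2\vep/2$. Choose a smooth nonincreasing function $\Theta$ on $(0,\infty)$ with $\Theta(s)=-\log s$ for $s\le1/2$ and $\Theta(s)=0$ for $s\ge1$. For $0<d\le t\le1$ put
\[
\Phi:=t\log(1+d/\vep)+\Theta(d/\rho)+t+2\sqrt t,\qquad\kappa:=\frac{\Phi_{dd}}{1+\Phi_d^2}.
\]
For $t>0$ the function $\kappa$ extends continuously to $d=0$, with value $1$. Hence $\kappa\le N(t)$ for some positive, continuous, strictly decreasing function $N$ on $(0,1]$ with $N(0+)=\infty$. Define $f$ by
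\[
f(s)=-50s^2\ \ (s\le0),\qquad f(s)=\frac s{N(1)}\ \ (0\le s\le N(1)),\qquad f(N(t))=t^{-1/2}.
\]
It satisfies (A1). Since $\rho$ increases with $t$,
\[
\Phi_t\ge-\frac{2d}{t^2(d+\vep)}+1+t^{-1/2}.
\]
For $d\le\rho$ this gives $\Phi_t\ge t^{-1/2}\ge f(\kappa)$. For $\rho\le d\le t$ we use $\vep\le t$ to get
\[
\kappa=-\frac t{t^2+(d+\vep)^2}\le-\frac1{5t},\qquad\text{so}\qquad f(\kappa)\le-\frac2{t^2}\le\Phi_t .
\]
Thus $\Phi$ is a super-solution.

On $d=t$ we have $\Phi\ge1/t+t\log t>S$ for $t<T$, if $T$ is small. Let $v=\min\{S,\Phi\}$ for $d<t$ and $v=S$ for $d\ge t$. Then $v$ is a nonnegative continuous super-solution in $I\times(0,T)$ that satisfies \eqref{side}.

For $0<\tau<T$ let $u^\tau$ be the minimal solution with initial function $\min\{u_0,v(\cdot,\tau)\}$, which equals $u_0$ for $d\ge\tau$. Let $U^0$ be the minimal solution with initial function $0$. Proposition \ref{prop:min} gives $u^\tau\ge U^0$, and $u^\tau(x,t)\le v(x,t+\tau)$ for $t<T-\tau$. By Proposition \ref{prop:cpt}, $u^\tau$ converges along a sequence $\tau\to0$ to some $u\in C(Q_0)$ that satisfies \eqref{eq} and \eqref{ic}. It satisfies \eqref{side} because $u\ge U^0$. Finally, along the curve $d=\rho(t)$ we have $u\le\Phi\to0$ and $S\to\infty$ as $t\to0$. Hence $u\ne S$.
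\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} B. Andrews and J. Clutterbuck, \emph{Lipschitz bounds for solutions of quasilinear parabolic equations in one space variable}, J. Differential Equations \textbf{246} (2009); arXiv:1306.1278.

\bibitem{An} S. Angenent, \emph{The zero set of a solution of a parabolic equation}, J. Reine Angew. Math. \textbf{390} (1988), 79--96.

\bibitem{BIV} M. Bonforte, R. G. Iagar and J. L. V\'azquez, \emph{Local smoothing effects, positivity, and Harnack inequalities for the fast $p$-Laplacian equation}, Adv. Math. \textbf{224} (2010); arXiv:0902.2750.

\bibitem{CCD} B. Choi, K. Choi and P. Daskalopoulos, \emph{Convergence of curve shortening flow to translating soliton}, Amer. J. Math. \textbf{143} (2021).

\bibitem{CK} K.-S. Chou and Y.-C. Kwong, \emph{On quasilinear parabolic equations which admit global solutions for initial data with unrestricted growth}, Calc. Var. Partial Differential Equations \textbf{12} (2001).

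\bibitem{Cl} J. Clutterbuck, \emph{Parabolic equations with continuous initial data}, thesis, arXiv:math/0504455.

\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. \textbf{27} (1992), 1--67.

\bibitem{DS} P. Daskalopoulos and M. S\'aez, \emph{Uniqueness of entire graphs evolving by mean curvature flow}, arXiv:2110.12026.

\bibitem{Ka} T. Kagaya, \emph{Singular Dirichlet boundary problems for a class of fully nonlinear parabolic equations in one dimension}, arXiv:2506.07415.

\bibitem{KL} T. Kagaya and Q. Liu, \emph{Singular Neumann boundary problems for a class of fully nonlinear parabolic equations in one dimension}, SIAM J. Math. Anal. \textbf{53} (2021); arXiv:2010.02532.

\bibitem{Ke} J. B. Keller, \emph{On solutions of $\Delta u=f(u)$}, Comm. Pure Appl. Math. \textbf{10} (1957), 503--510.

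\bibitem{Ma} H. Matano, \emph{Nonincrease of the lap-number of a solution for a one-dimensional semilinear parabolic equation}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{29} (1982), 401--441.

\bibitem{MP} S. Moll and F. Petitta, \emph{Large solutions for nonlinear parabolic equations without absorption terms}, J. Funct. Anal. \textbf{262} (2012); arXiv:1409.8476.

\bibitem{Os} R. Osserman, \emph{On the inequality $\Delta u\ge f(u)$}, Pacific J. Math. \textbf{7} (1957), 1641--1647.

\bibitem{Pe} L. T. Peachey, \emph{Non-uniqueness of curve shortening flow}, arXiv:2205.03442.

\end{thebibliography}

\end{document}
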